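\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fo}{\mathfrak o}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\sa}{\mathsf a}
\newcommand{\scA}{\mathscr A}
\newcommand{\scF}{\mathscr F}
\newcommand{\scM}{\mathscr M}
\newcommand{\scV}{\mathscr V}
\newcommand{\scW}{\mathscr W}
\newcommand{\OC}{\mathscr{OC}}
\newcommand{\cOC}{\overline{\mathscr{OC}}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\del}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

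\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Open-closed Deligne--Mumford field theories: a strict construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirschi and Hugtenburg associated to a relatively spin Lagrangian an open-closed Deligne--Mumford field theory, which is a symmetric monoidal $A_\infty$ functor on chains of stable bordered curves. Starting from the same global Kuranishi charts, we give a shorter construction that moreover produces a dg functor. It passes through stacks of curves weighted by homology classes. On these stacks disc bubbling is an ordinary boundary phenomenon, and the Kuranishi charts are submersive over them.
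\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Holomorphic curves in a closed symplectic manifold $(X,\omega)$ give rise to two basic algebraic structures. Closed curves define the Gromov--Witten cohomological field theory, \cite{KM94}, and discs with boundary on a Lagrangian $L$ define the Fukaya $A_\infty$ algebra, \cite{FOOO09}. Costello proposed in \cite{Cos07} to treat them as two sectors of one chain-level field theory. Hirschi and Hugtenburg, \cite{HH26a}, carried this out for stable curves. They introduced \emph{open-closed Deligne--Mumford field theories} (DMFTs) and built one for every relatively spin Lagrangian from the global Kuranishi charts of \cite{HH25}. To our knowledge, theirs is the only earlier construction.

Most of the work in \cite{HH26a} goes into three problems. First, the map from stable maps to stable curves is not a submersion. Preimages of chains are therefore singular and are treated by resolution of singularities, while unstable bubbles lead to sums over graphs weighted by automorphism groups. Second, the diagonal of $X$ is not a smooth form, so one only obtains an $A_\infty$ functor, and its higher terms need Kuranishi charts of their own. Third, the monoidal structure and the deformation by a bounding cochain have to be constructed for all of these higher terms.

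\subsection{Main result}
We show that these three steps can be avoided. A DMFT is \emph{strict} if it is a dg functor; see Definition~\ref{def:dmft}.

\begin{intthm}[\S\ref{subsec:sectors}]\label{thm:main}
Let $L$ be a closed embedded Lagrangian with a relative spin structure in a closed symplectic manifold $(X,\omega)$.
\begin{enumerate}[\normalfont a),leftmargin=20pt]
\item There is a strict curved open-closed DMFT $\scF_L$ whose $A_\infty$ algebra is the Fukaya algebra of $L$.
\item Every weak bounding cochain on $L$ gives rise to a strict uncurved open-closed DMFT.
\end{enumerate}
The closed sectors of both theories induce the Gromov--Witten theory of $X$ on cohomology.
\end{intthm}

\noindent
A strict theory is semi-strict and operadic, so this contains \cite[Theorem~A]{HH26a}. The Fukaya algebra depends on choices and is understood, as usual, up to filtered homotopy equivalence. Our complexes are larger than the de Rham complexes used in \cite{HH26a} and are joined to them by a zigzag of quasi-isomorphisms. For this reason, the obstruction to strictness pointed out in \cite[\S1.4]{HH26a} does not apply. We do not revisit the independence of choices, \cite[Theorem~B]{HH26a}.

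From the analysis of holomorphic curves we use only the system of charts of \cite{HH25}, which is also the starting point of \cite{HH26a}. It is stated as Theorem~\ref{thm:input}. From \cite{HH26a} we take definitions but no results.

\subsection{Outline of the construction}
Let $\cOC$ be the curved category of chains on stable curves. We construct functors
\[
\cOC\xrightarrow{\ \Theta\ }\wh\scM,\qquad\qquad \scM\xleftarrow{\ \varepsilon\ }\scW\xrightarrow{\ \Phi\ }\Ch_\bR .
\]
\begin{enumerate}[(I),leftmargin=28pt]
\item The category $\scM$ consists of chains on stacks of prestable curves whose components are weighted by homology classes, and $\wh\scM$ is its completion. The curvature terms of $\cOC$ become the fundamental chains of stacks of discs with one and two marked points. The functor $\Theta$ involves no maps to $X$, and all explicit signs follow from one local rule.
\item The Kuranishi charts are submersive over these stacks, so chains can simply be pulled back. This defines a dg functor $\Phi$ on a category $\scW$ of graphs with edge lengths.
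\item A bar construction moves $\Phi$ from $\scW$ to $\scM$. The diagonal only enters through the fact that a cylinder acts by the identity on cohomology.
\item The deformation by a bounding cochain is the exponential of a null-homotopic derivation.
\end{enumerate}

\noindent
Several ingredients are borrowed. Weighted closed curves were introduced by Costello, \cite{Cos06}, and were used by Mann and Robalo, \cite{MR18}, to make genus-zero Gromov--Witten theory into an operad action by correspondences. The category $\scW$ is a Boardman--Vogt construction, \cite{BV73}, and cubes of edge lengths also underlie the chain model of \cite{HH26a}. Rectification by derived Kan extension appears in \cite{Cos07} and, for Floer theory, in \cite{AGV24}. For twisting as a gauge transformation, see \cite{DSV23}.

\section{Weighted curves and curved field theories}

\noindent
In \S\ref{subsec:weighted} we define $\scM$, in \S\ref{subsec:curvature} we construct $\Theta$, and in \S\ref{subsec:bounding} we treat bounding cochains.

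Let $n=\dim L$ and fix an $\omega$-tame almost complex structure $J$. Let $G\subset H_2(X,L;\bZ)$ be the monoid generated by the classes of $J$-holomorphic curves, closed or with boundary on $L$. On complex lines, any $2$-form is bounded by a multiple of $\omega$. Hence $G$ has only finitely many elements below any energy bound, and $\omega>0$ on $G\setminus\{0\}$.

The Novikov ring $\Lambda$ consists of the real series $\sum a_iQ^{\beta_i}$ with $\beta_i\in H_2(X,L;\bZ)$ and $\omega(\beta_i)\to\infty$. The degree of $Q^\beta$ is the Maslov index $\mu(\beta)$, which is even. For a real complex $V$ we write $\wh V=V\,\wh\otimes\,\Lambda$. Gradings are cohomological. Signs follow the Koszul rule, in which an orientation line has the parity of its dimension.

\subsection{Chains on stacks of weighted curves}\label{subsec:weighted}
A \emph{type} $\sa$ consists of a \emph{weight} $\beta\in G$ and a compact connected oriented surface with labelled marked points, taken up to diffeomorphism. Each marked point is interior or on the boundary, and incoming or outgoing. A type is \emph{unstable} if $\beta=0$ and it is one of the following:
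\begin{itemize}[leftmargin=20pt]
\item a sphere with at most two marked points;
\item a disc marked by at most two boundary points, or by a single interior point;
\item an unmarked torus or annulus.
\end{itemize}

For stable $\sa$, let $\fM_\sa$ be the stack of prestable bordered curves of type $\sa$, in the sense of \cite{Liu20}, with an element of $G$ attached to each irreducible component. These elements must add up to $\beta$, and the components of weight zero must be stable. For $\beta=0$ this is the usual compact orbifold $\Mbar_\sa$. Boundary circles are not ordered. For unstable $\sa$ we let $\fM_\sa$ be a point. For the annulus, this point has the automorphism group $\bZ/2$ exchanging the two circles.

Doubling reduces the basic properties of these stacks to the case of closed curves, \cite[\S2]{Cos06}. Forgetting the weights is \'etale. Thus $\fM_\sa$ is covered by \emph{charts}, that is, bases of analytic versal families, and these are real analytic manifolds with corners. The codimension of a stratum is the number of nodes of the double. Clutching two marked points, forgetting a marked point, and regarding an interior marked point as a collapsed circle define proper representable analytic maps between the stacks of stable types.

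A \emph{subanalytic $p$-chain} on an analytic manifold is a locally finite real combination of currents of integration over oriented $p$-dimensional subanalytic submanifolds. We use the following classical facts, \cite{Har75}, \cite[\S9.2]{KS90}.
\begin{itemize}[leftmargin=20pt]
\item Such chains are preserved by $\del$, cross products, proper analytic pushforward and pullback along analytic submersions.
\item On an oriented manifold they form a soft resolution of the constant sheaf.
\item They can be restricted to subanalytic subsets, and a $p$-chain supported in dimension less than $p$ is zero.
\item A nonempty subanalytic set $S$ satisfies $\dim(\overline S\setminus S)<\dim S$.
\end{itemize}
A \emph{$p$-chain on a stack} assigns to each chart of relative dimension $r$ a subanalytic $(p+r)$-chain with coefficients in the relative orientation line, compatibly with submersions of charts. Dimensions of subsets are measured in the same way and may be negative. Boundaries, products and proper pushforwards are defined chart by chart.

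A \emph{graph} $\Gamma$ is a finite set of vertices labelled by types, together with a set $E(\Gamma)$ of edges. An edge pairs an outgoing marked point with an incoming one of the same kind, and loops are allowed. The unpaired points are the \emph{legs}. We call $\Gamma$ stable if all of its vertices are, and we set $\fM_\Gamma=\prod_v\fM_{\sa_v}$. Contracting an edge $e$ gives a graph $\Gamma/e$ and a map
\[
\psi_e\colon\fM_\Gamma\to\fM_{\Gamma/e}.
\]
To define it, represent each unstable vertex by a smooth curve, clutch along $e$, and contract the unstable components of weight zero. If the new vertex is unstable, map to its point. Up to relabelling, $\psi_e$ is one of the three proper maps above or collapses a compact orbifold factor, so it is proper. The maps $\psi_e$ commute with each other because stabilisation can be done in stages.

Consider the operator $\bar\del$ on functions that are real along the boundary and vanish at the outgoing points. Let $\fo$ be the $n$th tensor power of its orientation line, placed in degree $-n\operatorname{ind}(\bar\del)-\mu(\beta)$. Contracting unstable components does not change this line. The normalisation sequence identifies the line of a clutched curve with the product of the lines of its pieces. On unstable types, the only monodromy comes from exchanging the circles of an annulus. So $\fo$ is a local system on each $\fM_\Gamma$, and $\psi_e^*\fo=\fo$. We write $C(\fM_\Gamma)$ for the complex of chains with coefficients in $\fo$, where a $p$-chain has degree $-p+\deg\fo$.

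\begin{definition}
The symmetric monoidal dg category $\scM$ has as objects the pairs $y=(y_c,y_o)$ of finite sets. The complex $\scM(y,y')$ is the sum of the $C(\fM_\Gamma)$, modulo isomorphisms of graphs, over all graphs without edges whose incoming and outgoing legs are $y$ and $y'$. Here $y_c$ labels interior points and $y_o$ labels boundary points. The tensor product is the cross product. The composite $\xi'\circ\xi$ is obtained from $\xi'\times\xi$ by joining the legs and contracting the new edges.

We write $\OC\subset\scM$ for the part of weight zero. We write $\wh\scM$ for the category of series $\sum_{\beta\in G}Q^\beta\xi_\beta$ with $\xi_\beta$ of total weight $\beta$.
\end{definition}

\noindent
Identities are given by \emph{cylinders}, that is, spheres and discs with one input and one output. We denote by $o$ the object consisting of one boundary point, and by $\one\colon\emptyset\to o$ the disc with a single output. The category $\OC$ is the category of $\det^{\otimes n}$-twisted chains on stable curves from \cite[\S2.1]{HH26a}, in the subanalytic chain model.

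\subsection{Curvature}\label{subsec:curvature}
For a graph $\Gamma$ of weight zero we consider two maps $f\colon\fN_\Gamma\to\fM_\Gamma$.
\begin{itemize}[leftmargin=20pt]
\item For $f=\st$, the source is the disjoint union of the stacks obtained by giving arbitrary weights to the stable vertices. The map forgets the weights and stabilises.
\item For $f=\pi$, the source is the disjoint union of the stacks obtained by adding an incoming boundary leg $*$ to a stable vertex. The map forgets $*$.
\end{itemize}
Let $\fN_\Gamma^\circ$ be the open substack on which $f$ contracts no component. There, $\st$ is \'etale, and $\pi$ is a submersion whose fibre is the smooth unmarked part of the boundary. We orient this fibre by a coordinate $x$ running against the boundary orientation, and we place it last. We define $f^*\xi$ by pulling $\xi$ back to $\fN^\circ_\Gamma$ and extending by zero. This chain is subanalytic, since $f$ and the complement of $\fN_\Gamma^\circ$ are analytic. The part of $\st^*\xi$ of weight $\beta$ is multiplied by $Q^\beta$.

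Stabilisation maps each stratum submersively onto a stratum, and a contraction lowers the number of nodes of the double. Together with the description of $\pi$ as a universal boundary, this gives
\begin{equation}\label{eq:fibres}
\dim\bigl(f^{-1}(C)\setminus\fN^\circ_\Gamma\bigr)\le
\begin{cases}-1&\text{if }f=\st,\\ \phantom{-}0&\text{if }f=\pi\end{cases}
\end{equation}
for every $C\in\fM_\Gamma$.

\begin{lemma}\label{lem:pullback}
Both $\st^*$ and $\pi^*$ commute with $\psi_{e*}$. Hence $\st^*\colon\OC\to\wh\scM$ is a symmetric monoidal functor of graded categories, and $\pi^*$ satisfies the Leibniz rule for composites and tensor products.
\end{lemma}

\begin{proof}
It suffices to consider an oriented subanalytic manifold $S$ contained in one stratum. Then $f^*S$ parametrises curves in $S$ with a decoration, which is either a weighting or the point $*$. Say that an irreducible component \emph{survives} if it is not contracted by $\psi_e$ and lands in a stable vertex. Decorations supported on surviving components correspond to decorations of the image curve, up to finitely many positions of $*$. They therefore contribute exactly $f^*\psi_{e*}S$.

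On the remaining part of $f^*S$, the map $\psi_e$ lowers dimension, so its pushforward vanishes. Indeed, if $*$ lies on a component that does not survive, then sliding $*$ along the boundary does not change the image. If such a component has nonzero weight, then the underlying curve of the image is not stable. Its automorphism group then has positive dimension, whereas the curves of $S$ have finite automorphism groups.
\end{proof}

We next orient the stacks of discs. Let $\fd_{k,\beta}$ be the fundamental chain of the stack of discs of weight $\beta$ with output at $\infty$ and inputs $x_1>\dots>x_k$, whenever this type is stable. The line $\fo$ is canonically trivial here. The smooth locus is the quotient of the configuration space by the group of maps $u\mapsto\lambda u+x$, and we orient it by
\[
dx_1\wedge\dots\wedge dx_k=d\lambda\wedge dx\wedge\fd_{k,\beta}.
\]
Set $\fd_k=\sum_\beta Q^\beta\fd_{k,\beta}$, which has degree $2-k$. For $k\ge2$ set $D_k=\fd_{k,0}$, so that $\st^*D_k=\fd_k$. The chain $D_2$ is a positively oriented point.

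When $k\geq0$ adjacent boundary points bubble off on a disc, $x$ is the position of the node and $\lambda\ge0$ is its smoothing parameter. The outward normal is $-\del_\lambda$. A family oriented by $\nu\wedge dx_1\wedge\dots\wedge dx_k\wedge\nu'$ therefore has the boundary face
\begin{equation}\label{eq:rule}
-(-1)^{|\nu|}\;\nu\wedge dx\wedge\fd_k\wedge\nu'.
\end{equation}
Applied to the discs themselves, this rule gives
\begin{equation}\label{eq:discs}
\del\fd_k=\sum_{k_0+k_1=k+1}\ \sum_{i=1}^{k_0}(-1)^{i+k_1(k_0-i)}\,\fd_{k_0}\circ_i\fd_{k_1}.
\end{equation}

For an endomorphism $T$ of $o$, let $\wh T$ be the endomorphism of $y$ that applies $T$ at each point of $y_o$ and sums the results.

\begin{definition}[{\cite[\S2.1]{HH26a}}]
The category $\cOC$ is obtained from $\OC$ by freely adjoining $D_0\colon\emptyset\to o$ of degree $2$ and $D_1\colon o\to o$ of degree $1$. Put $A=D_2\circ_1D_0-D_2\circ_2D_0$. The differential is the derivation given by
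\begin{gather*}
\del_{oc}\sigma=\del\sigma+(-1)^{|\sigma|}\pi^*\sigma\circ_*D_0-[\wh D_1,\sigma]\qquad(\sigma\in\OC),\\
\del_{oc}D_0=-D_1\circ D_0,\qquad\qquad\del_{oc}D_1=-D_1\circ D_1+A .
\end{gather*}
\end{definition}

\noindent
This derivation is well-defined by Lemma~\ref{lem:pullback}. It will be convenient to write $\nabla=\del_{oc}+[\wh D_1,-]$, so that $\nabla D_0=0$.

\begin{proposition}\label{prop:theta}
We have $\del_{oc}^2=0$. The assignment
\[
\Theta(\sigma)=\st^*\sigma,\qquad\Theta(D_0)=-\fd_0,\qquad\Theta(D_1)=\fd_1
\]
defines a symmetric monoidal dg functor $\Theta\colon\cOC\to\wh\scM$.
\end{proposition}

\begin{proof}
Both $\del_{oc}^2$ and $\del\Theta-\Theta\del_{oc}$ satisfy Leibniz rules, so we may check their vanishing on generators. Decompose a chain of $\OC$ along the strata and lift each piece to the normalisation. Nodes are restored by composing with two-pointed spheres and discs. Collapsed circles are restored by composing with the disc with one interior point. Thus $\cOC$ is generated by $D_0$, $D_1$, the unstable points, and the oriented subanalytic manifolds $S$ of smooth, possibly disconnected, stable curves.

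\smallskip\noindent\emph{Step 1: $\del\Theta=\Theta\del_{oc}$.}
On $D_0$ and $D_1$, this is \eqref{eq:discs} for $k=0,1$.

Let $S$ have dimension $p$. The $(p-1)$-chain $\del\,\st^*S-\st^*\del S$ vanishes on $\fN^\circ$. By \eqref{eq:fibres}, we may ignore everything over $\overline S\setminus S$. Over $S$, we may ignore the strata of codimension at least two. The remaining strata consist of curves with one boundary node, which splits off a disc that is unmarked or has one boundary marked point. Along these strata $\st$ is a submersion, and $\st^{-1}(S)$ is a manifold with boundary.

By \eqref{eq:rule}, an unmarked disc contributes $-(-1)^{|S|}\st^*\pi^*S\circ_*\fd_0$. A disc at an incoming point $i$ contributes $(-1)^{|S|}\st^*S\circ_i\fd_1$. At an outgoing point we get the same expression, with the node playing the role of the output of the disc. Exchanging the two marked points of a disc inverts its dilations, and hence reverses the orientation of $\fd_1$. Moving this odd factor to the left, we obtain $-\fd_1\circ_i\st^*S$. These are the terms of $\Theta(\del_{oc}S)$.

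For an unstable point $\sigma$ we need $[\wh\fd_1,\sigma]=0$. This is clear for identities and for types without boundary marked points. For a disc with one boundary point, the commutator is a $(-1)$-chain on a stack of dimension $-2$. For a disc with two inputs or two outputs, its two terms cancel by the reversal just noted.

\smallskip\noindent\emph{Step 2: $\del_{oc}^2=0$.}
Since $\del_{oc}\wh D_1+\wh D_1^2=\wh A$, we have $\del_{oc}^2=\nabla^2-[\wh A,-]$. This vanishes on $D_0$ because $A\circ D_0=0$. For $\sigma\in\OC$,
\[
\nabla^2\sigma=(-1)^{|\sigma|}(\del\pi^*\sigma-\pi^*\del\sigma)\circ_*D_0-\pi^*\pi^*\sigma\circ(D_0,D_0).
\]
The last term is zero, since $\pi^*\pi^*\sigma$ is antisymmetric in the two new points and $D_0$ is even.

For $\sigma=S$, the dimension count of Step~1 identifies $(-1)^{|S|}(\del\pi^*S-\pi^*\del S)$ with the product of $S$ and the oriented endpoints of the boundary arcs. After inserting $D_0$, the two endpoints at an incoming point $i$ give $-S\circ_iA$. Those at an outgoing point give $A\circ_iS$. Hence $\nabla^2S=[\wh A,S]$. For an unstable point, the same sum over endpoints computes $[\wh A,\sigma]$. It vanishes because the two ends of an arc give the same curve with opposite signs.

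Finally, $\del_{oc}^2D_1=\nabla A$. This is obtained by inserting $D_0$ twice into four-pointed discs oriented by $dx_1\wedge dx_*\wedge dx_{*'}$, so it vanishes by antisymmetry.
\end{proof}

\subsection{Field theories and bounding cochains}\label{subsec:bounding}

\begin{definition}\label{def:dmft}
A \emph{strict curved open-closed DMFT} is a lax symmetric monoidal dg functor $\scF\colon\cOC\to\Ch_\Lambda$ with values in complete filtered complexes, subject to two conditions. The products
\[
R\colon\scF(y)\otimes_\Lambda\scF(y')\to\scF(y\sqcup y')
\]
are quasi-isomorphisms, and $\scF(D_0)$ and $\scF(D_1)$ have positive valuation. A \emph{strict uncurved open-closed DMFT} is such a functor on $\OC$, subject to the first condition.
\end{definition}

\begin{remark}\label{rem:compare}
Setting all higher terms of $\scF$ and of its monoidal structure to zero gives an h-split unital symmetric monoidal $A_\infty$ functor. This is a DMFT as defined in \cite[\S2.3]{HH26a}, and it is trivially semi-strict and operadic. That definition allows any chain model, but our theories also pull back to the models of analytic simplices used there. Indeed, push a simplex forward to the moduli space of stable curves and take its current. This operation kills degenerate simplices and commutes with $\del$, composition, products and $\pi^*$.
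\end{remark}

\noindent
Unwinding the definition of $\del_{oc}$ shows that $-D_0,D_1,D_2,\dots$ satisfy the relations \eqref{eq:discs}. Hence $\scA=\scF(o)$ is a curved $A_\infty$ algebra with
\[
m_0=-\scF(D_0),\qquad m_1=d+\scF(D_1),\qquad m_k=\scF(D_k)\circ R\quad(k\ge2),
\]
in the convention $\sum(-1)^{r+st}m_{r+1+t}(\id^{r}\otimes m_s\otimes\id^{t})=0$. Here and below, a morphism out of $\emptyset$ is evaluated on the unit of $\scF(\emptyset)$. The element $\scF(\one)$ is a strict unit, because $D_2\circ_i\one=\id$, $D_k\circ_i\one=0$ for $k\geq3$, and $\nabla\one=0$. A \emph{weak bounding cochain} is an element $b\in\scA$ of degree one and positive valuation such that
\begin{equation}\label{eq:mc}
\sum_{k\ge0}(-1)^{k(k-1)/2}m_k(b^{\otimes k})=c\,\scF(\one)\qquad\text{for some }c\in\Lambda.
\end{equation}

We say that $\scF$ has \emph{finite type} if $\scF(y)=\wh{V(y)}$ for real complexes $V(y)$ with finite-dimensional cohomology, and $R$ is induced by quasi-isomorphisms $V(y)\otimes V(y')\to V(y\sqcup y')$.

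\begin{lemma}\label{lem:split}
For such complexes, $R$ is a quasi-isomorphism over $\Lambda$. This remains true if the differentials are perturbed by operators of positive valuation, provided that $R$ remains a chain map.
\end{lemma}

\begin{proof}
Choose deformation retractions of the $V(y)$ onto their cohomologies. By the homological perturbation lemma, each perturbed complex is $\Lambda$-linearly homotopy equivalent to $H^*(V(y))\otimes\Lambda$ with some differential. Tensor products preserve homotopy equivalences. The map that $R$ induces between these finite free modules is an isomorphism plus terms of positive valuation, so it is invertible.
\end{proof}

\begin{proposition}\label{prop:bounding}
Let $\scF$ be a strict curved open-closed DMFT of finite type. A weak bounding cochain $b$ determines a strict uncurved open-closed DMFT with the same closed sector.
\end{proposition}

\begin{proof}
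Freely adjoin to $\cOC$ a morphism $b\colon\emptyset\to o$ and its differential $\del b$. The functor $\scF$ extends to this category, by multiplying with the given cochain and its differential. Let $\iota$ be the derivation of degree $-1$ with $\iota D_0=-b$ that vanishes on all other generators. Then
\[
\theta=\del_{oc}\,\iota+\iota\,\del_{oc}
\]
is a derivation of degree zero that commutes with $\del_{oc}$. It kills $b$ and $\del b$, and
\[
\theta\sigma=\pi^*\sigma\circ_*b,\qquad\theta D_0=-\del b-D_1\circ b,\qquad\theta D_1=D_2\circ_2b-D_2\circ_1b.
\]
Each application of $\theta$ inserts one copy of $b$ or $\del b$. Therefore $\scF^b=\scF\circ\exp\theta$ converges, and it is a lax symmetric monoidal dg functor on $\cOC$.

For $k\ge2$, the element $-\theta^kD_0$ is obtained by inserting $b$ successively into discs oriented by $dx_1\wedge\dots\wedge dx_k$, with the inputs in any order. Since $b$ is odd, each of the $k!$ orders contributes $(-1)^{k(k-1)/2}D_k\circ b^{\otimes k}$. Thus \eqref{eq:mc} says that $\scF^b(D_0)=-c\,\scF^b(\one)$.

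We have $\pi^*\sigma\circ_*\one=\pi_*\pi^*\sigma=0$ for dimension reasons, and $D_2\circ_1\one=D_2\circ_2\one$. So $\scF^b$ kills $\pi^*\sigma\circ_*D_0$ and $\wh A$. For $d^b=d+\scF^b(\wh D_1)$ it follows that
\[
(d^b)^2=\scF^b(\wh A)=0,\qquad[d^b,\scF^b(\sigma)]=\scF^b(\nabla\sigma)=\scF^b(\del\sigma).
\]
By naturality, $R$ is a chain map for $d^b$, and it is a quasi-isomorphism by Lemma~\ref{lem:split}. Hence the restriction of $\scF^b$ to $\OC$, with the differentials $d^b$, is an uncurved DMFT. Both $\theta$ and $\wh D_1$ vanish on the closed sector.
\end{proof}

\section{A strict field theory from moduli spaces of stable maps}

\noindent
Write $Y^y=X^{y_c}\times L^{y_o}$ and $I=[0,1]$. We use coordinates $t_e$ on the cube $I^{E(\Gamma)}$.

\subsection{Correspondences}\label{subsec:correspondences}

\begin{definition}
Let $\Gamma$ be a stable graph with incoming legs $y$ and outgoing legs $y'$. A \emph{correspondence} $\cK$ over $\Gamma$ is an orbifold with corners $\cT$ together with the following data.
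\begin{itemize}[leftmargin=20pt]
\item Smooth maps $p\colon\cT\to I^{E(\Gamma)}\times\fM_\Gamma$, $\ev^-\colon\cT\to Y^y$ and $\ev^+\colon\cT\to Y^{y'}$ such that $(p,\ev^+)$ is a submersion whose fibres have no boundary.
\item A closed compactly supported form $\tau$ of total degree zero with values in $\operatorname{Hom}(p^*\fo,\fo_{\mathrm{fib}})$. Here $\fo_{\mathrm{fib}}$ is the orientation line of these fibres, placed in degree minus their dimension.
\end{itemize}
\emph{Equivalence} $\sim$ is generated by submersions $\Pi\colon\cT'\to\cT$ that commute with $p$ and $\ev^\pm$ and satisfy $\Pi_*\tau'=\tau$.
\end{definition}

\noindent
In practice, $\cT$ is the thickening of a global Kuranishi chart and $\tau$ is the pullback of a Thom form along the obstruction section. Shrinking or stabilising the chart gives an equivalent correspondence.

Since $p$ is a submersion, a chain $\xi$ on $I^{E(\Gamma)}\times\fM_\Gamma$ pulls back to a current $p^*\xi$ on $\cT$. For $\alpha\in\Omega^*(Y^y)$ we set
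\begin{equation}\label{eq:operation}
\Phi_\cK(\xi)(\alpha)=\ev^+_*\bigl(\tau\wedge p^*\xi\wedge(\ev^-)^*\alpha\bigr).
\end{equation}

\begin{lemma}\label{lem:operations}
The current \eqref{eq:operation} is a smooth form and only depends on the equivalence class of $\cK$. Moreover:
\begin{enumerate}[\normalfont 1),leftmargin=20pt]
\item $[d,\Phi_\cK(\xi)]=\Phi_\cK(\del\xi)$;
\item $\Phi_{\psi^*\cK}(\xi)=\Phi_\cK(\psi_*\xi)$ if $\psi$ is a clutching or forgetful map;
\item products of correspondences give external products of operations, and fibre products over $Y^y$ give composites.
\end{enumerate}
\end{lemma}

\begin{proof}
Pull $\cT$ back to a chart $U$ of the base. Using a partition of unity, and a bump form of integral one along the fibres of $U$ over the base, we can compute \eqref{eq:operation} locally on this pullback. There it is an open subset of $U\times Y^{y'}\times\bR^m$, and $p^*\xi$ is the product of a chain in $U$ with the other two factors. Thus \eqref{eq:operation} is a finite sum of integrals of smooth compactly supported forms over a fixed chain in $U\times\bR^m$, with the point of $Y^{y'}$ as a parameter. It is therefore smooth. Invariance under $\sim$ is the projection formula. In this description, the three numbered claims are Stokes' theorem, the definition of $\psi_*$, and Fubini's theorem.
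\end{proof}

\noindent
We now state the geometric input. It collects \cite[Theorems~A, 3.5, 4.1, 4.32 and Proposition~4.12]{HH25}.

\begin{theorem}[Hirschi--Hugtenburg]\label{thm:input}
There are correspondences $\cK_\Gamma$ for all stable graphs, natural under isomorphisms of graphs and relabelling of legs, with the following properties.
\begin{enumerate}[label=\normalfont(K\arabic*),leftmargin=32pt]
\item\label{K1} We have $\cK_{\Gamma\sqcup\Gamma'}\sim\cK_\Gamma\times\cK_{\Gamma'}$. If $\Gamma''$ is obtained by joining the outputs $y$ of $\Gamma$ to the inputs of $\Gamma'$, then the face of $\cK_{\Gamma''}$ on which all new edges have $t_e=1$ is equivalent to $\cK_{\Gamma'}\times_{Y^y}\cK_\Gamma$.
\item\label{K2} The face $\{t_e=0\}$ of $\cK_\Gamma$ is equivalent to $\psi_e^*\cK_{\Gamma/e}$.
\item\label{K3} Let $\Gamma^+$ be obtained by adding an incoming leg to a vertex of the stable graph $\Gamma$. If the evaluation map at this leg is discarded, then $\cK_{\Gamma^+}$ is equivalent to the pullback of $\cK_\Gamma$ along $\fM_{\Gamma^+}\to\fM_\Gamma$.
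\item\label{K4} For a single vertex without edges, $\cK_\Gamma$ is a global Kuranishi chart with Thom form for the moduli space of stable maps of that type. For closed curves, it is the chart defining the Gromov--Witten invariants in \cite{HS22}. Constant spheres and discs with two inputs and one output induce the cup products of $X$ and $L$.
\end{enumerate}
\end{theorem}

\noindent
Let us indicate how this is read off from \cite{HH25}. The $\cK_\Gamma$ are the cubical cobordisms with their Thom system. Properties \ref{K1} and \ref{K2} describe their faces, as recalled in \cite[\S3.2]{HH26a}. Property \ref{K3} is the compatibility with forgetting incoming points, on which the operadicity in \cite{HH26a} also rests; see \cite[\S2.3]{HH26b} for a summary in genus zero. We need it only when no vertex becomes unstable.

Each thickening is submersive over a space of regular curves in projective spaces, and this space is submersive over the stack of prestable curves. The map $p$ records the domain together with the homology classes of its components. Before choosing Thom forms, we shrink the thickenings so that these classes lie in $G$ and components of class zero are stable. These conditions are open and are preserved by all of the identifications above. We also forget the order of the boundary circles and combine the finitely many homology data that have the same image in $G$.

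Finally, the relative spin structure identifies the orientation line of the linearised operator, on sections vanishing at the outputs, with $\fo$. This identification is compatible with clutching and with contracting constant components; see \cite[\S8.1]{FOOO09} and \cite{CZ24}. On a closed curve of class $\beta$ it differs from the complex orientation by $(-1)^{w(\beta)}$, where $w$ is the background class.

\subsection{Graphs with edge lengths}\label{subsec:graphs}
From now on, graphs may also contain \emph{strands}. A strand joins an incoming leg directly to an outgoing leg of the same kind and carries no vertex.

\begin{definition}
The category $\scW$ has the same objects as $\scM$. The complex $\scW(y,y')$ is spanned by the products $F\times\xi$, where $\Gamma$ is a graph from $y$ to $y'$, possibly unstable, $F$ is an oriented face of $I^{E(\Gamma)}$, and $\xi\in C(\fM_\Gamma)$. We identify elements related by an isomorphism of graphs. If $F\subset\{t_e=0\}$, we also identify $F\times\xi$ with the element $F\times\psi_{e*}\xi$ on $\Gamma/e$. The tensor product is disjoint union. Composition joins graphs and sets $t_e=1$ on the new edges.
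\end{definition}

\noindent
The identities of $\scW$ are the strands. There is a symmetric monoidal dg functor $\varepsilon\colon\scW\to\scM$. It kills $F\times\xi$ if $\dim F>0$. Otherwise it contracts all edges and replaces strands by cylinders. Let $\scW'(y,y')\subset\scW(y,y')$ be spanned by the graphs without strands.

\begin{lemma}\label{lem:resolution}
The map $\varepsilon\colon\scW'(y,y')\to\scM(y,y')$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Filter $\scW'(y,y')$ by the number of edges. The lowest step is $\scM(y,y')$, and $\varepsilon$ is the identity on it. The other graded pieces are sums of complexes
\[
\bigl(C^{\mathrm{cell}}(I,\{0\})^{\otimes E(\Gamma)}\otimes C(\fM_\Gamma)\bigr)_{\operatorname{Aut}\Gamma}
\]
with $E(\Gamma)\neq\emptyset$. These are acyclic, since $C^{\mathrm{cell}}(I,\{0\})$ is acyclic and $\operatorname{Aut}\Gamma$ is finite.
\end{proof}

Theorem~\ref{thm:input} only concerns stable graphs. We treat the others by inserting the constant function $1$ at auxiliary points. An \emph{enlargement} of $\Gamma$ is a stable graph $\wt\Gamma$ obtained by adding incoming legs to vertices. Let $q\colon\fM_{\wt\Gamma}\to\fM_\Gamma$ forget these legs. Every $\xi\in C(\fM_\Gamma)$ is of the form $q_*\wt\xi$ for some enlargement, as one sees by taking its product with a point at each unstable vertex. We define
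\begin{equation}\label{eq:phi}
\Phi(F\times\xi)(\alpha)=\Phi_{\cK_{\wt\Gamma}}(F\times\wt\xi\,)(\alpha\times1).
\end{equation}
If $\Gamma$ has strands, we first multiply $\cK_{\wt\Gamma}$ by one copy of $X$ or $L$ for each of them.

\begin{lemma}\label{lem:unstable}
The operation \eqref{eq:phi} does not depend on $\wt\Gamma$ or $\wt\xi$.
\end{lemma}

\begin{proof}
By \ref{K3} and Lemma~\ref{lem:operations}, the operation does not change if we push $\wt\xi$ forward to a smaller enlargement. In particular, we can remove all legs that were added to stable vertices. We then treat the unstable vertices one at a time. Let such a vertex have type $\sa$ and enlarged type $\wt\sa$, and write $\fM_{\wt\Gamma}=\fN\times\Mbar_{\wt\sa}$. We compare $\wt\sa$ with a fixed enlargement $\sa'$ by means of a type $\sa''$ that carries both sets of additional points.

Suppose $\sa$ is a sphere or a disc. Then we can take $\Mbar_{\sa'}$ to be a point. The forgetful map $\Mbar_{\sa''}\to\Mbar_{\wt\sa}$ is an analytic surjection of compact manifolds with corners. It therefore has a subanalytic section, not necessarily continuous, by definable choice, \cite[Ch.~6, \S1]{vdD98}. This section lifts $\wt\xi$ to a chain on $\fN\times\Mbar_{\sa''}$. The two pushforwards of the lift are $\wt\xi$ and the image of $\wt\xi$ in $\fN=\fN\times\Mbar_{\sa'}$. Hence these two chains define the same operation.

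Suppose $\sa$ is a torus or an annulus, and let $\sa'$ have one interior point. The vertex is isolated, so its correspondence splits off as a factor by \ref{K1}. Since $\fo$ has degree zero on $\Mbar_{\wt\sa}$, integrating $\tau$ along the fibres of $p$ gives a flat section of $\fo^\vee$. By \ref{K3}, the sections on $\Mbar_{\wt\sa}$ and $\Mbar_{\sa'}$ have the same pullback to $\Mbar_{\sa''}$. The section on $\Mbar_{\sa'}$ descends to $\fM_\sa$, because $\Mbar_{\sa'}$ is connected and, for the annulus, its monodromy exchanges the two circles. So the operation is obtained by pushing $\wt\xi$ forward to $\fN\times\fM_\sa$ and pairing with a fixed section.
\end{proof}

\begin{proposition}\label{prop:phi}
Setting $\Phi(y)=\Omega^*(Y^y)$, formula \eqref{eq:phi} and the cross product of forms define a lax symmetric monoidal dg functor $\Phi\colon\scW\to\Ch_\bR$. The morphism $c_y\in\scW'(y,y)$ given by one cylinder for each point of $y$ acts as the identity on cohomology.
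\end{proposition}

\begin{proof}
Contractions, disjoint unions and composites of enlargements are again enlargements, and these operations commute with $q$. By Lemmas~\ref{lem:operations} and~\ref{lem:unstable}, property \ref{K2} then shows that $\Phi$ respects the relations of $\scW$. Likewise, \ref{K1} shows that it respects products and composites. It is a chain map by Lemma~\ref{lem:operations}, because $q_*$ commutes with $\del$. By \ref{K4}, a cylinder acts on cohomology as the cup product with $1$.
\end{proof}

\subsection{Construction}\label{subsec:construction}
Let $\Sigma\subset\scW$ be the groupoid of graphs consisting only of strands. For a right $\scW$-module $M$, consider the bar complex
\[
B(M)=\bigoplus_{k\ge0}M\otimes_\Sigma\underbrace{\scW\otimes_\Sigma\dots\otimes_\Sigma\scW}_{k}\otimes_\Sigma\Phi\,[k].
\]
Tensoring over $\Sigma$ is exact, since the coefficients are real. Filtering by $k$ thus shows that $B$ preserves quasi-isomorphisms. We define
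\[
\scV(y)=B(\scM(-,y)),
\]
where $\scW$ acts on $\scM(-,y)$ through $\varepsilon$. Composition on the left makes $\scV$ a dg functor on $\scM$. The monoidal structures of $\scM$, $\scW$ and $\Phi$, combined with the shuffle product, make it lax symmetric monoidal. Symmetry holds on the nose because we tensor over $\Sigma$.

In the same way, $y\mapsto B(\scW(-,y))$ is a lax symmetric monoidal dg functor on $\scW$. The augmentation and $\varepsilon$ give monoidal natural transformations of functors on $\scW$,
\begin{equation}\label{eq:zigzag}
\Omega^*(Y^y)\longleftarrow B(\scW(-,y))\longrightarrow\scV(y).
\end{equation}

\begin{proposition}\label{prop:rectification}
Both maps in \eqref{eq:zigzag} are quasi-isomorphisms.
\end{proposition}

\begin{proof}
The bar complex of a representable module has an extra degeneracy, which proves the claim for the first map. For the second, note that $\scW'(-,y)$ is a submodule of $\scW(-,y)$. Composition with $c_y$ maps the latter into the former. We obtain maps
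\[
B(\scW'(-,y))\xrightarrow{\ i\ }B(\scW(-,y))\xrightarrow{\ c\ }B(\scW'(-,y)).
\]
By Lemma~\ref{lem:resolution}, $\varepsilon i$ is a quasi-isomorphism. Since $\varepsilon(c_y)=\id$, we have $\varepsilon ici=\varepsilon i$, so $ci$ is a quasi-isomorphism. Under the augmentation, $ic$ corresponds to $\Phi(c_y)$, so it is a quasi-isomorphism by Proposition~\ref{prop:phi}. Hence $i$ is a quasi-isomorphism, and therefore so is $\varepsilon$.
\end{proof}

\noindent
We now set
\begin{equation}\label{eq:theory}
\scF_L(y)=\wh{\scV(y)},\qquad\qquad\scF_L(\sigma)=\sum_{\beta\in G}Q^\beta\,\scV\bigl(\Theta(\sigma)_\beta\bigr).
\end{equation}

\subsection{The open and closed sectors}\label{subsec:sectors}
It remains to identify the two sectors of \eqref{eq:theory}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:theta}, $\scF_L$ is a lax symmetric monoidal dg functor on $\cOC$. It has finite type by Proposition~\ref{prop:rectification} and the K\"unneth theorem, so its products are quasi-isomorphisms by Lemma~\ref{lem:split}. The series $\fd_0$ and $\fd_1$ have no term of weight zero. Thus $\scF_L$ is a strict curved open-closed DMFT.

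\smallskip\noindent\emph{The Fukaya algebra.}
For each stable pair $(k,\beta)$ define
\[
\wt\fd_{k,\beta}=\sum_T I^{E(T)}\times[\fM_T]\ \in\ \scW(o^{\sqcup k},o).
\]
The sum runs over the finitely many stable planar rooted trees of discs with $k$ inputs and total weight $\beta$. We orient each summand as a collar of $\fM_T$ in the stack of discs, with smoothing parameters proportional to $1-t_e$. The faces $t_e=0$ then cancel the boundaries of the stacks $\fM_{T/e}$. The faces $t_e=1$ are composites and carry the signs \eqref{eq:rule}. Hence $\wt\fd_k=\sum_\beta Q^\beta\wt\fd_{k,\beta}$ satisfies \eqref{eq:discs}. Moreover, $\varepsilon(\wt\fd_k)=\fd_k$.

The $\wt\fd_k$ therefore make the completions of all three complexes in \eqref{eq:zigzag}, for $y=o$, into gapped filtered $A_\infty$ algebras, and both maps are strict morphisms. On the right we obtain the algebra $\scA$ of $\scF_L$. On the left, the operations are the sums over trees of the pull-push maps through the cubical cobordisms of discs. This is the Fukaya algebra on $\Omega^*(L;\Lambda)$ as it is defined in \cite{HH26a,HH26b}. A morphism of gapped filtered $A_\infty$ algebras is a homotopy equivalence if its linear part in energy zero is a quasi-isomorphism, \cite[Theorem~4.2.45]{FOOO09}. Proposition~\ref{prop:rectification} thus proves a).

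\smallskip\noindent\emph{Gromov--Witten theory.}
Let $\sigma$ be a cycle on a moduli space $\Mbar$ of closed stable curves. Each $(\st^*\sigma)_\beta$ is a cycle by Proposition~\ref{prop:theta}, and it lifts to $\scW$ as a graph without edges. By \eqref{eq:zigzag}, the map induced by $\scF_L(\sigma)$ on cohomology is
\[
\alpha\longmapsto\sum_\beta Q^\beta\,\ev^+_*\bigl(\tau\wedge p^*(\st^*\sigma)_\beta\wedge(\ev^-)^*\alpha\bigr).
\]
The operation $p^*\st^*$ is local on $\Mbar$, commutes with boundaries, and sends the fundamental chain to the constant function $1$. It is thus a map from the soft resolution of $\bR$ by chains on $\Mbar$ to the soft resolution by currents on $\cT$, extending the pullback of locally constant functions. Consequently, $p^*\st^*\sigma$ represents $(\st\circ p)^*\mathrm{PD}[\sigma]$.

By \ref{K4}, the displayed map is the Gromov--Witten operation of $[\sigma]$. As in \cite{HH26a}, curves of class $\beta\in H_2(X;\bZ)$ are counted with the factor $(-1)^{w(\beta)}Q^\beta$. The unit and the pairing arise by inserting $1$ into constant three-pointed spheres, so they are the standard ones.

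\smallskip\noindent\emph{Bounding cochains.}
By a) and Lemma~\ref{lem:units} below, a weak bounding cochain in any unital model of the Fukaya algebra gives one in $\scA$. Proposition~\ref{prop:bounding} then yields a strict uncurved theory with the same closed sector. This proves b).
\end{proof}

\appendix
\section{Units and homotopy equivalences}

\noindent
The middle term of \eqref{eq:zigzag} need not have a strict unit. The following lemma shows that this does not affect weak bounding cochains. A bar denotes the part of energy zero.

\begin{lemma}\label{lem:units}
Let $f\colon\scA_0\to\scA_1$ be a homotopy equivalence between unital gapped filtered $A_\infty$ algebras, which is not assumed to preserve units. Then there is a unital homotopy equivalence $g\colon\scA_0\to\scA_1$. It sends weak bounding cochains to weak bounding cochains.
\end{lemma}

\begin{proof}
Filtered morphisms are the solutions of the Maurer--Cartan equation in the convolution $A_\infty$ algebra
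\[
\mathfrak c=\Bigl(\prod_{k\ge0}\operatorname{Hom}(\bar\scA_0[1]^{\otimes k},\bar\scA_1)\Bigr)\wh\otimes\,\Lambda
\]
that are gapped and have no term of arity zero and energy zero. An unfiltered morphism between unital $A_\infty$ algebras that preserves the unit in cohomology is homotopic to a unital one, \cite[\S3.2]{LH03}. This applies to the quasi-isomorphism $\bar f$. Acting on $f$ by the resulting homotopy, regarded as a gauge transformation in $\mathfrak c$, we may assume that $\bar f$ is unital.

Twisting $\mathfrak c$ by $\bar f$ gives a gapped filtered $A_\infty$ algebra in which $f-\bar f$ is a bounding cochain. Since both algebras and $\bar f$ are unital, the cochains that vanish whenever an argument is the unit form a subalgebra. In energy zero, its inclusion is that of the normalised Hochschild complex of $\bar\scA_0$ with coefficients in $\bar\scA_1$, which is a quasi-isomorphism. By \cite[Theorem~4.2.45]{FOOO09}, the inclusion has a homotopy inverse, so the subalgebra contains a bounding cochain $h$.

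Now $g=\bar f+h$ is a unital morphism with $\bar g=\bar f$, and hence a homotopy equivalence. Suppose $b$ satisfies \eqref{eq:mc}. Up to the signs of the suspension, the curvature of $g_*b=\sum_kg_k(b^{\otimes k})$ is the sum of all terms $g_k(b,\dots,b,c\cdot1,b,\dots,b)$. By unitality, this sum equals $c\cdot1$.
\end{proof}

\begin{thebibliography}{FOOO09}

\bibitem[AGV24]{AGV24} M.~Abouzaid, Y.~Groman and U.~Varolgunes, \emph{Framed $E_2$ structures in Floer theory}, Adv. Math. (2024), arXiv:2210.11027.

\bibitem[BV73]{BV73} J.~M. Boardman and R.~M. Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math. 347, Springer, 1973.

\bibitem[CZ24]{CZ24} X.~Chen and A.~Zinger, \emph{Spin/Pin-structures and real enumerative geometry}, World Scientific, 2024.

\bibitem[Cos06]{Cos06} K.~Costello, \emph{Higher genus Gromov--Witten invariants as genus zero invariants of symmetric products}, Ann. of Math. 164 (2006), 561--601.

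\bibitem[Cos07]{Cos07} K.~Costello, \emph{Topological conformal field theories and Calabi--Yau categories}, Adv. Math. 210 (2007), 165--214.

\bibitem[DSV23]{DSV23} V.~Dotsenko, S.~Shadrin and B.~Vallette, \emph{Maurer--Cartan methods in deformation theory: the twisting procedure}, Cambridge Univ. Press, 2023.

\bibitem[vdD98]{vdD98} L.~van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.

\bibitem[FOOO09]{FOOO09} K.~Fukaya, Y.-G. Oh, H.~Ohta and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. 46, 2009.

\bibitem[Har75]{Har75} R.~Hardt, \emph{Topological properties of subanalytic sets}, Trans. Amer. Math. Soc. 211 (1975), 57--70.

\bibitem[HH25]{HH25} A.~Hirschi and K.~Hugtenburg, \emph{Open-closed Deligne--Mumford field theories: geometric foundations}, arXiv:2501.04687, version 2.

\bibitem[HH26a]{HH26a} A.~Hirschi and K.~Hugtenburg, \emph{Open-closed Deligne--Mumford field theories: construction}, arXiv:2605.03521.

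\bibitem[HH26b]{HH26b} A.~Hirschi and K.~Hugtenburg, \emph{Open Gromov--Witten invariants in genus zero and Lagrangian cobordisms}, arXiv:2605.27122.

\bibitem[HS22]{HS22} A.~Hirschi and M.~Swaminathan, \emph{Global Kuranishi charts and a product formula in symplectic Gromov--Witten theory}, arXiv:2212.11797.

\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[KM94]{KM94} M.~Kontsevich and Yu.~Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994), 525--562.

\bibitem[LH03]{LH03} K.~Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories}, thesis, Universit\'e Paris 7, 2003, arXiv:math/0310337.

\bibitem[Liu20]{Liu20} C.-C.~M. Liu, \emph{Moduli of $J$-holomorphic curves with Lagrangian boundary conditions and open Gromov--Witten invariants for an $S^1$-equivariant pair}, J. Iran. Math. Soc. 1 (2020).

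\bibitem[MR18]{MR18} E.~Mann and M.~Robalo, \emph{Brane actions, categorifications of Gromov--Witten theory and quantum K-theory}, Geom. Topol. 22 (2018), arXiv:1505.02964.

\end{thebibliography}

\end{document}
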